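\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\rr{\mathbb{R}}
\def\ss{\mathbb{S}}
\def\B{\mathcal{B}}
\def\p{\partial}
\def\g{\gamma}
\def\S{\Sigma}
\def\n{\nabla}
\def\<{\langle}
\def\>{\rangle}
\def\bx{\mathbf{x}}
\def\bn{\mathbf{n}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[The isoperimetric problem in a Lorentzian ball]{The isoperimetric problem for achronal hypersurfaces in a Lorentzian ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the relative isoperimetric problem in the region of Minkowski space bounded by de Sitter space. Among compact achronal hypersurfaces spanning this region and enclosing a given volume, the totally umbilical free boundary caps are the only maximizers of area. The proof uses a volume preserving mean curvature type flow. We show that it can be started from any such hypersurface, even one with null pieces, and that it converges exponentially to a cap. The results also hold for the analogous regions in de Sitter and anti-de Sitter space.
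\end{abstract}

\subjclass[2020]{53E10, 53C42, 53C50}
\maketitle

\section{Introduction}

Let $\rr^{n,1}$, $n\ge2$, be Minkowski space, with points $x=(y,z)\in\rr^n\times\rr$ and $\<x,x\>=|y|^2-z^2$. We call
\[
\B=\{x\in\rr^{n,1}:\<x,x\>\le1\}
\]
the \emph{Lorentzian ball}. It is not compact, and its boundary is de Sitter space. In this paper we ask which hypersurfaces spanning $\B$ have the largest area for a prescribed enclosed volume.

Put $e=(0,1)$, $q=\frac12(1+\<x,x\>)$ and
\[
X=q\,e+z\,x .
\]
This is a future directed conformal Killing field, tangent to $\p\B$, with $\<X,X\>=-(q^2+z^2)<0$. We work with the following class of hypersurfaces.

\begin{definition}
A compact set $\S\subset\B$ is a \emph{cross-section} if it meets every integral curve of $X$ exactly once and no timelike curve in $\B$ joins two of its points.
\end{definition}

Every compact connected smooth spacelike hypersurface $\S\subset\B$ with $\S\cap\p\B=\p\S$ is a cross-section. In general a cross-section is only Lipschitz, and it may be null on a large set. We write $|\S|$ for its area in the induced, possibly degenerate, metric. The \emph{enclosed volume} $\Vol(\S)$ is the volume of the part of $\B$ between $\{z=0\}$ and $\S$, counted positively where $\S$ lies to the future of $\{z=0\}$ and negatively elsewhere.

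For a smooth spacelike hypersurface, $\nu$ denotes the future unit normal, $h(Y,Z)=\<D_Y\nu,Z\>$ the second fundamental form and $H$ its trace. We set $u=-\<X,\nu\>>0$. The hypersurface has \emph{free boundary} if it meets $\p\B$ orthogonally. We study families $\S_t$ of such hypersurfaces which move by
\begin{equation}\label{flow}
(\p_tx)^\perp=(Hu-nz)\,\nu .
\end{equation}
The flat disk $C_0=\B\cap\{z=0\}$ and the pieces of hyperboloids
\[
C_c=\B\cap\Big\{z=\operatorname{sgn}(c)\sqrt{|y|^2+\sin^{-2}c}-\cot c\Big\},\qquad 0<|c|<\frac\pi2,
\]
have free boundary and are stationary under \eqref{flow}. The map $c\mapsto\Vol(C_c)$ is a bijection onto $\rr$. By a \emph{cap} we mean a totally umbilical spacelike cross-section with free boundary. The caps are the images of the $C_c$ under linear Lorentz transformations.

Our main theorem needs no curvature or smallness assumption on the initial hypersurface.

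\begin{theorem}\label{main}
Let $\S_0\subset\B$ be a cross-section. There is a unique family $\{\S_t\}_{t>0}$ of smooth spacelike free boundary cross-sections which solves \eqref{flow} and tends uniformly to $\S_0$ as $t\to0$. On $[0,\infty)$ the enclosed volume is constant and the area is nondecreasing. As $t\to\infty$, $\S_t$ converges exponentially fast, in every $C^k$ norm, to the cap $C_c$ with $\Vol(C_c)=\Vol(\S_0)$.
\end{theorem}

This leads to the solution of the isoperimetric problem in $\B$.

\begin{corollary}\label{iso}
Let $\S\subset\B$ be a cross-section, and let $c$ be determined by $\Vol(C_c)=\Vol(\S)$. Then
\[
|\S|\le|C_c|,
\]
and equality holds if and only if $\S$ is a cap.
\end{corollary}

In Section 2 we place $\B$ in a family $\B_b$, $b\ge0$, of regions with totally umbilical boundary in Lorentzian spaces of constant curvature $1-b^2$, with $\B_1=\B$. We prove Theorem \ref{main} and Corollary \ref{iso} for every $b\geq 0$.

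For the Euclidean ball, the relative isoperimetric problem was solved by symmetrization in the work of Burago--Maz'ya \cite{BM} and Bokowski--Sperner \cite{BS}. We have not found the Lorentzian problem treated in the literature. Isoperimetric inequalities in the future cone of Minkowski space are due to Bahn--Ehrlich \cite{BE}.

Flows which preserve volume by virtue of a Minkowski formula were introduced by Guan--Li \cite{GL} and extended by Guan--Li--Wang \cite{GLW}. The Euclidean counterpart of \eqref{flow} is the flow of Wang--Xia \cite{WX2} for star-shaped free boundary hypersurfaces in a ball. It rests on their Minkowski formulas \cite{WX1}. We use the Lorentzian versions
\begin{align}
\int_\S Hu&=n\int_\S z,\label{mink1}\\
\int_\S(H^2-|h|^2)\,u&=(n-1)\int_\S zH,\label{mink2}
\end{align}
and, as in \cite{WX2}, we reduce the flow to a Neumann problem on a hemisphere. The closest Lorentzian result is that of Lambert--Scheuer \cite{LS}. They used a flow of this kind to prove an isoperimetric inequality for closed spacelike hypersurfaces in generalized Robertson--Walker spaces satisfying the null convergence condition. Spacelike mean curvature flow with a perpendicular boundary condition was studied by Lambert \cite{La}.

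The proof has to overcome two difficulties. First, the stationary caps do not fill $\B$, so they cannot serve as barriers for all initial data. We prevent escape to infinity by showing that it would require infinite volume. Second, the flow must stay uniformly spacelike. The natural quantity $u$ satisfies $\p_\mu u=u$ along $\p\S$, where $\mu$ is the outward conormal, and this is the wrong sign for the maximum principle. We use instead a two-point argument in the manner of Ishii--Lions \cite{IL} and Andrews--Clutterbuck \cite{AC}, with a modulus of continuity whose slope has hyperbolic angle linear in the distance. The resulting bound does not depend on the initial slope, which is what allows null initial data. Contact angles other than the orthogonal one are not treated here.

The scalar equation and the caps are described in Section 2. Section 3 contains the $C^0$ and $C^1$ estimates. In Section 4 we prove Theorem \ref{main} and Corollary \ref{iso}.

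\section{Reduction to a scalar flow}

Let $\bar\ss^n_+=\{\xi=(\xi',\xi_{n+1})\in\ss^n:\xi_{n+1}\ge0\}$, with the round metric $\sigma$. Fix $b\ge0$ and put
\begin{gather*}
\psi=\cos\g+b\,\xi_{n+1},\qquad \bar g=\psi^{-2}(\sigma-d\g^2),\\
\B_b=\{(\xi,\g)\in\bar\ss^n_+\times(-\pi,\pi):\psi>0\}.
\end{gather*}
The boundary $\{\xi_{n+1}=0\}$ is totally geodesic for the product metric, hence totally umbilical for $\bar g$. Note that $|\g|<\pi/2$ on it. We set
\[
X=\p_\g,\qquad z=\frac{\sin\g}{\psi},\qquad C_c=\{\g=c\}\quad(|c|<\pi/2).
\]
Then $X$ is tangent to the boundary and $\mathcal L_X\bar g=2z\bar g$.

To identify $\B_b$, consider the map
\[
\bx=\psi^{-1}(\xi,\sin\g,\cos\g)\in\rr^{n+1,2},
\]
where the last two directions are timelike. It embeds $(\B_b,\bar g)$ isometrically into the intersection of the null cone with the hyperplane $\<\ell,\bx\>=1$. Here $\ell=bE_{n+1}-E_{n+3}$ in the standard basis. The normal space is spanned by $\bx$ and $\ell$. Differentiating $\<\bx,\bx\>=0$ and $\<\ell,\bx\>=1$ twice, we find that the second fundamental form is
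\begin{equation}\label{II}
\bar g\otimes\mathbf m,\qquad \mathbf m=(b^2-1)\bx-\ell,\qquad \<\mathbf m,\mathbf m\>=1-b^2 .
\end{equation}
By the Gauss equation, $\bar g$ has constant curvature $1-b^2$.

For $b=1$ put $x=(y,z)=\psi^{-1}(\xi',\sin\g)$. Then $q=\cos\g/\psi$ and $\bx=(y,1-q,z,q)$. So $(\xi,\g)\mapsto x$ is an isometry of $\B_1$ onto $\B$, with inverse
\[
\xi=\frac{(y,1-q)}{\sqrt{q^2+z^2}},\qquad \g=\arg(q+iz).
\]
Moreover $\p_\g x=qe+zx$. Thus the notation agrees with that of the Introduction. From now on $b\ge0$ is arbitrary.

A cross-section of $\B_b$ is the graph of a continuous function $\g$ on $\bar\ss^n_+$. Achronality means that $\g$ is locally $1$-Lipschitz, and so $1$-Lipschitz, because the hemisphere is convex. If $\S$ is smooth, compact, connected and spacelike with $\S\cap\p\B_b=\p\S$, its projection to $\bar\ss^n_+$ is a local diffeomorphism of compact manifolds with boundary. It is therefore a diffeomorphism, and $\S$ is a cross-section. Every cross-section satisfies
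\begin{equation}\label{osc}
\osc\g<\pi .
\end{equation}
Indeed, the value $\pi$ could only be attained at two antipodal points of the equator, where $|\g|<\pi/2$.

Along a graph we regard $\psi=\cos\g(\xi)+b\xi_{n+1}$ as a function of $\xi$. It is $(1+b)$-Lipschitz. Write $\n$ and $\dv$ for the operators of $\sigma$, and $\omega=\sqrt{1-|\n\g|^2}$. Then
\begin{equation}\label{AV}
|\S|=\int_{\ss^n_+}\psi^{-n}\omega,\qquad
\Vol(\S)=\int_{\ss^n_+}\int_0^{\g(\xi)}\frac{ds}{(\cos s+b\xi_{n+1})^{n+1}}\,d\xi .
\end{equation}

For a smooth spacelike graph, $\nu=\psi(\p_\g+\n\g)/\omega$ and $u=1/(\psi\omega)$. The conformal change formula for the mean curvature gives
\[
H=\psi\dv\Big(\frac{\n\g}{\omega}\Big)+\frac n\omega\big(\sin\g-b\<\n\g,\n\xi_{n+1}\>\big).
\]
A family of graphs has normal velocity $u\,\p_t\g\,\nu$, and $z/u=\omega\sin\g$. Hence \eqref{flow} with the free boundary condition is equivalent to
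\begin{equation}\label{scalar}
\left\{
\begin{aligned}
\p_t\g&=\psi^{n+1}\dv\Big(\frac{\n\g}{\psi^{n}\omega}\Big)&&\text{in }\ss^n_+,\\
\p_\eta\g&=0&&\text{on }\p\ss^n_+,
\end{aligned}\right.
\end{equation}
where $\eta$ is the conormal of the hemisphere. By \eqref{AV} and the divergence theorem, smooth solutions preserve the enclosed volume.

We extend solutions evenly across the equator. By the Neumann condition the extension is $C^2$ in space. On all of $\ss^n$ it satisfies
\begin{equation}\label{even}
\p_t\g=\frac\psi\omega\Big(\sigma^{ij}+\frac{\g^i\g^j}{\omega^2}\Big)\g_{ij}+\<B,\n\g\>,\qquad |B|\le\frac{n(1+b)}{\omega}.
\end{equation}
Here $\psi=\cos\g+b|\xi_{n+1}|$ is still $(1+b)$-Lipschitz, and $B=-n\n\psi/\omega$, with either one-sided gradient on the equator.

We end this section with a description of the caps.

\begin{lemma}\label{caps}
The caps are exactly the graphs $C_{c,a}$ of the functions
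\[
\g(\xi)=c+\arcsin\<a,\xi'\>,\qquad a\in\rr^n,\quad |c|+\arcsin|a|<\frac\pi2 .
\]
They have constant mean curvature. A cross-section which is a uniform limit of caps is a cap.
\end{lemma}

\begin{proof}
Let $\S$ be a cap. By the Codazzi equation and $n\ge2$, $h=\kappa g$ with $\kappa$ constant. By \eqref{II}, $d\nu=\kappa\,d\bx$ along $\S$ as maps into $\rr^{n+1,2}$. So $\bn=\nu-\kappa\bx$ is a constant vector with $\<\bn,\bx\>=0$ and $\<\bn,\bn\>=-1$. On $\p\S$ the $(n+1)$-th components of $\bx$ and $\nu$ vanish, hence so does that of $\bn$. Therefore $\<\bn,\bx\>=0$ takes the form
\[
\sin(\g-c)=\<a,\xi'\>,\qquad |a|<1 .
\]
After changing $c$ by a multiple of $\pi$ and, if necessary, the sign of $a$, we obtain $\g=c+\arcsin\<a,\xi'\>$. The restriction on $c$ and $a$ says that $|\g|<\pi/2$ on the equator.

Conversely, each $C_{c,a}$ is spacelike and satisfies the Neumann condition. It lies in a hyperplane $\<\bn,\bx\>=0$ with $\<\bn,\bn\>=-1$. Its unit normal is $\pm(\bn-\<\ell,\bn\>\bx)$, so $h$ is a constant multiple of $g$.

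A uniform limit of caps has the same form, with $|c|+\arcsin|a|\le\pi/2$. If it is a cross-section, the inequality is strict.
\end{proof}

For $b=1$ the equation of $C_{c,a}$ reads $z\cos c-\<a,y\>=q\sin c$ with $|a|<\cos c$. A Lorentz transformation reduces it to the case $a=0$.

\section{A priori estimates}

Our first estimate says that a cross-section can approach infinity only by enclosing a large volume.

\begin{lemma}\label{vol}
Let $m\in(-\pi/2,0]$. There are $c_1,c_2>0$, depending only on $n,b,m$, such that every cross-section with $\g\ge m$ satisfies
\[
\Vol(\S)\ge c_1\log\frac1{\min\psi}-c_2 .
\]
If instead $\g\le-m$, the same bound holds for $-\Vol(\S)$.
\end{lemma}

\begin{proof}
The second statement follows from the first by the reflection $\g\mapsto-\g$. Let $J(\xi)$ be the inner integral in \eqref{AV}. Its integrand is positive, and
\[
J\ge-\frac\pi2(\cos m)^{-n-1}
\]
everywhere. We may thus assume that $\varepsilon=\min\psi=\psi(\xi_0)$ is less than $\min\{\cos m,\frac12\}$. Then $\g(\xi_0)>\pi/3$.

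Let $r=d(\xi,\xi_0)\in[\varepsilon,\frac12]$. Then $\g(\xi)>\frac12$, and for $0\le s\le r$ we have
\[
\cos(\g(\xi)-s)+b\xi_{n+1}\le\psi(\xi)+s\le\varepsilon+(1+b)r+s\le(3+b)r .
\]
Hence $J(\xi)\ge(3+b)^{-n-1}r^{-n}$. At least half of each geodesic sphere of radius $r\le\frac12$ about $\xi_0$ lies in $\bar\ss^n_+$. Integrating in polar coordinates about $\xi_0$ gives the claim.
\end{proof}

In the next two propositions, $\g$ is a classical solution of \eqref{scalar} on $[0,T)$, smooth for $t>0$. Its graphs are spacelike cross-sections, and its initial value $\g_0$ is smooth. By \eqref{osc} there is $m\in(-\pi/2,0]$ such that
\begin{equation}\label{m}
\g_0\ge m\qquad\text{or}\qquad\g_0\le-m .
\end{equation}

\begin{prop}\label{C0}
We have
\[
\min\g_0\le\g\le\max\g_0,\qquad \psi\ge\psi_0,
\]
where $\psi_0>0$ depends only on $n,b,m$ and an upper bound for $|\Vol(\S_0)|$.
\end{prop}

\begin{proof}
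The first assertion is the maximum principle for \eqref{even}. It shows that \eqref{m} persists. Since the volume is constant, Lemma \ref{vol} gives the second assertion.
\end{proof}

The main step is the following gradient estimate.

\begin{prop}\label{C1}
There is a constant $C$, depending only on $n,b$ and $\psi_0$, such that
\[
\frac1{\sqrt{1-|\n\g|^2}}\le C\max\{1,t^{-1/3}\}\qquad\text{for }0<t<T .
\]
\end{prop}

\begin{proof}
We work with the even extension. Put $\Lambda=1+b$ and define $K$ by
\[
2\psi_0K=\frac{(n-1)\pi\Lambda^2}{4\psi_0}+2n\Lambda+1 .
\]
Fix $t_1\in(0,T)$ and let $t_0=\max\{0,t_1-1\}$. Choose $\Theta_0\ge1$ with $\tanh\Theta_0\ge\max|\n\g(\cdot,t_0)|$, and define $\Theta$ on $[t_0,t_1]$ by
\[
e^{-3\Theta(t)}=e^{-3\Theta_0}+\frac{t-t_0}{3\pi}.
\]
Then $\Theta>0$, and
\begin{equation}\label{Theta}
\pi|\Theta'|=\tfrac19e^{3\Theta}<\cosh^3\Theta .
\end{equation}
Set
\[
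\theta(r,t)=\Theta(t)+K(\pi-r),\qquad \phi(r,t)=\int_0^r\tanh\theta(s,t)\,ds .
\]
The function $\phi(\cdot,t)$ is increasing on a neighborhood of $[0,\pi]$. We claim that
\[
Z(\xi,\zeta,t)=\g(\xi,t)-\g(\zeta,t)-\phi(d(\xi,\zeta),t)\le0
\]
on $\ss^n\times\ss^n\times[t_0,t_1]$.

The claim holds at $t=t_0$ by the choice of $\Theta_0$. Suppose that $Z$ has a positive maximum at $(\xi,\zeta,t)$. Then $t>t_0$, $d=d(\xi,\zeta)>0$ and $\p_tZ\ge0$ there. Let $\alpha:[0,d]\to\ss^n$ be a minimizing geodesic from $\zeta$ to $\xi$. Choose a parallel orthonormal frame $e_1=\alpha',e_2,\dots,e_n$ along it.

Let $\alpha_s$ be any smooth variation of $\alpha$, and let $L(s)$ be its length. Since $L(s)$ is at least the distance between the endpoints, the function
\begin{equation}\label{var}
s\longmapsto\g(\alpha_s(d),t)-\g(\alpha_s(0),t)-\phi(L(s),t)
\end{equation}
has a local maximum at $s=0$. This remains valid when $\xi$ and $\zeta$ are antipodal. In what follows, $\theta$ and the derivatives of $\phi$ are evaluated at $(d,t)$.

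The first variation formula gives
\[
\n\g(\xi)=\tanh\theta\;e_1,\qquad\n\g(\zeta)=\tanh\theta\;e_1 .
\]
So $1/\omega=\cosh\theta$ at both points. Moving one endpoint at a time along the geodesic, we get $\g_{11}(\xi)\le\phi_{rr}$ and $-\g_{11}(\zeta)\le\phi_{rr}$. Since $\phi_{rr}=-K/\cosh^2\theta$, it follows that
\begin{equation}\label{radial}
\psi(\xi)\g_{11}(\xi)-\psi(\zeta)\g_{11}(\zeta)\le-\frac{2\psi_0K}{\cosh^2\theta}.
\end{equation}

For $i\ge2$ take $\alpha_s(r)=\exp_{\alpha(r)}(s\lambda(r)e_i)$, where $\lambda$ is the affine function with $\lambda(0)=\sqrt{\psi(\zeta)}$ and $\lambda(d)=\sqrt{\psi(\xi)}$. Then $L'(0)=0$ and
\[
L''(0)=\int_0^d(\lambda'^2-\lambda^2)\,dr\le\frac{\big(\sqrt{\psi(\xi)}-\sqrt{\psi(\zeta)}\big)^2}{d}\le\frac{\pi\Lambda^2}{4\psi_0}.
\]
The second derivative of \eqref{var} is nonpositive and $0<\phi_r<1$. Therefore
\begin{equation}\label{transv}
\psi(\xi)\g_{ii}(\xi)-\psi(\zeta)\g_{ii}(\zeta)\le\frac{\pi\Lambda^2}{4\psi_0}.
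\end{equation}

At each of the two points, \eqref{even} reads
\[
\p_t\g=\psi\cosh^3\theta\;\g_{11}+\psi\cosh\theta\sum_{i\ge2}\g_{ii}+\<B,\n\g\>,
\]
and the last term is at most $n\Lambda\cosh\theta$ in absolute value. From \eqref{radial}, \eqref{transv} and the choice of $K$ we obtain
\[
\p_t\g(\xi)-\p_t\g(\zeta)\le-\cosh\theta\le-\cosh\Theta .
\]
On the other hand, $|\p_t\phi|\le\pi|\Theta'|/\cosh^2\Theta<\cosh\Theta$ by \eqref{Theta}. Hence $\p_tZ<0$, a contradiction. This proves the claim.

Letting $\zeta\to\xi$ at time $t_1$, we find $|\n\g|\le\tanh(\Theta(t_1)+K\pi)$. Consequently
\[
\frac1\omega\le e^{K\pi}e^{\Theta(t_1)}\le e^{K\pi}\Big(\frac{3\pi}{t_1-t_0}\Big)^{1/3}.\qedhere
\]
\end{proof}

\section{Convergence and the isoperimetric inequality}

We begin with the monotonicity of the area.

\begin{prop}\label{mono}
A smooth spacelike free boundary cross-section satisfies \eqref{mink1} and \eqref{mink2}. Along a smooth solution of \eqref{flow},
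\[
\frac d{dt}|\S_t|=\frac1{n-1}\int_{\S_t}\big(n|h|^2-H^2\big)\,u\ \ge0 .
\]
The right hand side vanishes only if $\S_t$ is a cap.
\end{prop}

\begin{proof}
Write $X=X^\top+u\nu$. Since $\mathcal L_X\bar g=2z\bar g$, the symmetric part of the covariant derivative of $X^\top$ on $\S$ is $zg-uh$. The tensor $Hg-h$ is divergence free by the Codazzi equation. Hence
\begin{align*}
\dv_\S X^\top&=nz-Hu,\\
\dv_\S\big((Hg-h)X^\top\big)&=(n-1)zH-(H^2-|h|^2)u .
\end{align*}
Along $\p\S$ the conormal $\mu$ is the unit normal of $\p\B_b$, so $X^\top$ is tangent to $\p\S$. Differentiate $\<\nu,\mu\>=0$ in a direction $Y$ tangent to $\p\S$. As $\p\B_b$ is umbilical, we get $h(Y,\mu)=0$. Both vector fields above are therefore tangent to $\p\S$, and integration yields \eqref{mink1} and \eqref{mink2}.

The first variation of area has no boundary term, because $X\perp\mu$. Using \eqref{mink2}, we compute
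\[
\frac d{dt}|\S_t|=\int_{\S_t}H(Hu-nz)=\int_{\S_t}\Big(H^2-\frac n{n-1}\big(H^2-|h|^2\big)\Big)u .
\]
This is the stated formula. Finally, $u>0$ and $n|h|^2\ge H^2$, with equality exactly at umbilical points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. Smooth initial data.}
Suppose that $\g_0$ is smooth and spacelike and satisfies the Neumann condition. Then \eqref{scalar} has a classical solution for a short time, smooth for $t>0$. By Propositions \ref{C0} and \ref{C1}, the graphs stay in a compact subset of $\B_b$, and the equation is uniformly parabolic for $t\ge\delta>0$.

The H\"older gradient estimate for quasilinear uniformly parabolic equations and the Schauder estimates for the Neumann problem \cite{LSU,Li} now give
\begin{equation}\label{Ck}
\|\g(\cdot,t)\|_{C^k(\bar\ss^n_+)}\le C(k,\delta,n,b,\psi_0)\qquad\text{for }t\ge\delta .
\end{equation}
Thus the solution exists for all time. The difference of two such solutions satisfies a linear parabolic equation with a Neumann condition, so the comparison principle holds.

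\emph{Step 2. Arbitrary initial data.}
Let $\g_0$ describe any cross-section, and extend it evenly to $\ss^n$. Let $\tilde\g_k$ be its image under the heat semigroup of $\ss^n$ at time $1/k$. Then $\tilde\g_k$ is smooth and even, and Bochner's formula gives $|\n\tilde\g_k|\le e^{-(n-1)/k}<1$. Also $\tilde\g_k\to\g_0$ uniformly and in $W^{1,2}$. Choose $\varepsilon_k\to0$ such that
\[
\tilde\g_k-\varepsilon_k<\g_0<\tilde\g_k+\varepsilon_k .
\]
For large $k$ the functions $\tilde\g_k\pm\varepsilon_k$ are admissible in Step 1, with one value of $m$ in \eqref{m}. By \eqref{AV}, their areas and volumes tend to those of $\S_0$. The corresponding solutions $\g_k^\pm$ therefore satisfy Propositions \ref{C0} and \ref{C1} and estimate \eqref{Ck} uniformly in $k$.

We now combine order preservation with conservation of volume, as in Crandall--Tartar \cite{CT}. By comparison, $\g_j^-\le\g_k^+$ for all large $j,k$. The volume between the graphs of $\g_k^-$ and $\g_k^+$ is independent of $t$ and tends to $0$. The volume density in \eqref{AV} is at least $(1+b)^{-n-1}$, and $\g_k^+-\g_k^-$ is nonnegative and $2$-Lipschitz in $\xi$. Hence
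\begin{equation}\label{gap}
\sup_{\bar\ss^n_+\times[0,\infty)}(\g_k^+-\g_k^-)\longrightarrow0 .
\end{equation}
Since $\g_k^+-\g_j^+\le\g_k^+-\g_k^-$, the sequence $\g_k^+$ is uniformly Cauchy. Its limit $\g$ is continuous up to $t=0$ and has initial value $\g_0$. By the uniform estimates, the convergence is smooth for $t>0$, and $\g$ is a spacelike solution of \eqref{scalar} which obeys the same estimates.

Passing to the limit, we see that $\Vol(\S_t)=\Vol(\S_0)$. By Proposition \ref{mono} we also get $|\S_s|\le|\S_t|$ for $0\le s\le t$.

Any other solution with initial value $\g_0$ lies strictly between $\g_k^-$ and $\g_k^+$ for small $t>0$. By comparison it stays between them, and \eqref{gap} gives uniqueness.

\emph{Step 3. Convergence.}
For $t\ge1$ we view \eqref{even} as a linear, uniformly parabolic equation on $\ss^n$ with bounded coefficients and no zeroth order term. Let $M(t)$ and $N(t)$ be the maximum and the minimum of $\g(\cdot,t)$. We apply the Krylov--Safonov Harnack inequality \cite{KS} on $[t,t+2]$ to the nonnegative solutions $M(t)-\g$ and $\g-N(t)$. This gives a constant $C>1$, independent of $t$, with
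\begin{align*}
M(t)-N(t+1)&\le C\big(M(t)-M(t+2)\big),\\
M(t+1)-N(t)&\le C\big(N(t+2)-N(t)\big).
\end{align*}
Adding these inequalities, we obtain
\[
\osc\g(\cdot,t+2)\le(1-C^{-1})\osc\g(\cdot,t).
\]
As $M$ is nonincreasing and $N$ is nondecreasing, $\g$ converges exponentially to a constant $c$. Interpolation with \eqref{Ck} gives exponential convergence in every $C^k$ norm. Since $\psi\ge\psi_0$ on the equator, $|c|<\pi/2$. Conservation of volume gives $\Vol(C_c)=\Vol(\S_0)$. This determines $c$, because $\Vol(C_c)$ is strictly increasing in $c$ by \eqref{AV}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iso}]
Let $\S_t$ be the solution starting from $\S$. By Theorem \ref{main},
\[
|\S|\le|\S_t|\le|C_c|\qquad\text{for all }t>0 .
\]
If $|\S|=|C_c|$, the area is constant along the flow. By Proposition \ref{mono}, every $\S_t$ with $t>0$ is then a cap. Letting $t\to0$ and applying Lemma \ref{caps}, we conclude that $\S$ is a cap.

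It remains to check that every cap gives equality. Fix $a$ with $|a|<1$. On the interval $|c|<\arccos|a|$, the function $c\mapsto\Vol(C_{c,a})$ has positive derivative. At either end of this interval $\min\psi\to0$, so the function tends to $\pm\infty$ by Lemma \ref{vol}. The case $a=0$ shows that $c\mapsto\Vol(C_c)$ is a bijection onto $\rr$.

Given a cap $C_{c_1,a}$, the implicit function theorem therefore provides a smooth family $C_{c(s),sa}$, $0\le s\le1$, of constant enclosed volume, with $c(1)=c_1$. Each member has free boundary and constant mean curvature $H(s)$. By the first variation formula,
\[
\frac d{ds}|C_{c(s),sa}|=H(s)\,\frac d{ds}\Vol(C_{c(s),sa})=0 .
\]
Thus $C_{c_1,a}$ has the same area and the same enclosed volume as $C_{c(0)}$.
\end{proof}

\begin{remark}
For surfaces in $\rr^{2,1}$, formula \eqref{AV} gives the isoperimetric profile explicitly:
\[
|C_c|=\frac{2\pi}{\cos c\,(1+\cos c)},\qquad
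\Vol(C_c)=\pi\Big(\tan c-\frac12\tan\frac c2-\frac16\tan^3\frac c2\Big).
\]
\end{remark}

\end{document}
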